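\documentclass[11pt,a4paper]{article}

\usepackage[hmargin=24mm,vmargin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode,colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title{Absolutely Dense Exact Factorizations\\
of Uncountable Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be the successor of an infinite regular cardinal, and
let $G$ be an abelian group of cardinality $\kappa$. We prove in ZFC
that if $|\{x:6x=0\}|<\kappa$, then $G$ has one exact factorization
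whose two factors are dense in every group topology with all nonempty
open sets of cardinality $\kappa$. If $|\{x:6x=0\}|=\kappa$, then some
Hausdorff topology of this kind admits no dense factorization at all.
This determines, for these groups, when the bound on the weight can be
removed from the factorization theorem of Protasov and Slobodianiuk.
The proof uses Moore's oscillation theorem, strong colorings of Shelah
and Rinot, and a construction that adds large sets of elements to a
partial factorization in a single step.
\end{abstract}

\section*{Introduction}

An exact factorization of a topological group into two dense subsets
splits the group into disjoint dense translates of one set. It is thus
a strong algebraic form of resolvability, the property of containing
disjoint dense subsets. We refer to~\cite{SzaboSands} for
factorizations and to~\cite{Protasov} for their connection with
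resolvability.

Protasov and Slobodianiuk~\cite{PS} constructed dense factorizations
of groups of uncountable cardinality $\kappa$ under two assumptions:
all nonempty open sets have cardinality $\kappa$, and the weight is at
most $\kappa$. Kabenyuk~\cite{Kabenyuk} proved the same statement for
$\kappa=\aleph_0$. The first assumption is necessary. The second drives
both proofs, in which the factors are made to meet the members of a
base one at a time. A group topology can have weight $2^\kappa$, and
then this method does not apply.

For resolvability itself, the weight plays no role. Comfort and
van~Mill~\cite{CvM} proved that a nondiscrete Hausdorff abelian group
with finitely many elements of order two is resolvable. They also posed
the problem of \emph{absolute} resolvability, in which one partition
must serve for all nondiscrete group topologies. For these groups it was
solved by Zelenyuk~\cite{Zelenyuk}. For many uncountable $\kappa$,
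Fern\'andez-Bret\'on and Rinot~\cite{FBR} partitioned every abelian group
of cardinality $\kappa$ into $\kappa$ pieces, each meeting $X+X$ whenever
$|X|=\kappa$. These results do not make the pieces translates of one
another.

We determine when the bound on the weight can be dropped for an abelian
group whose cardinality is the successor of a regular cardinal. By
Theorem~\ref{thm:main}, there are only two possibilities. Either one
factorization is dense in all topologies satisfying the first
assumption, or one of these topologies has no dense factorization. The
second possibility occurs exactly when the group has $\kappa$ elements
of order two or three. The theorem holds in ZFC for
$\aleph_1,\aleph_2,\ldots$, and in the constructible universe it holds
for every successor cardinal.

The negative half, Theorem~\ref{thm:negative}, holds for all uncountable
cardinals. The positive half does not cover limit cardinals or
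nonabelian groups. For countable groups, our counterexample needs a
$Q$-point, and we do not know whether one exists in ZFC.

The main tool is a coloring condition (P). As in~\cite{FBR}, we apply a
coloring of pairs of ordinals to the supports of group elements. For
$\kappa=\mu^+$, we sort the elements into $\mu$ types and build the
factors in $\mu$ steps, each of which may add $\kappa$ elements.
Differences of elements added at the same step have a mirror symmetry,
and their leading coefficient shows which factor they come from.
Condition (P) lets us destroy this symmetry for elements added at
different steps while meeting every open set.

\section{Main result and notation}

All groups are abelian, and $G[m]=\{x\in G:mx=0\}$. A sum $A+B$ of
nonempty subsets of $G$ is a \emph{partial exact factorization} if
\[
 (A-A)\cap(B-B)=\{0\},
\]
that is, if the sums $a+b$ are pairwise distinct. It is an \emph{exact
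factorization} if also $A+B=G$. A group topology on $G$ is \emph{full}
if every nonempty open set has cardinality $|G|$. For $X\subseteq G$,
let $\Sigma(X)$ be the set of sums of $40$ elements of $X-X$.

A stationary set $S\subseteq\kappa$ is \emph{nonreflecting} if
$S\cap\alpha$ is nonstationary in $\alpha$ for every $\alpha<\kappa$ of
uncountable cofinality. If $\mu$ is regular, the ordinals of cofinality
$\mu$ form such a subset of $\mu^+$. In the constructible universe,
every successor cardinal has such a subset~\cite{Jensen}.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an uncountable successor cardinal with a nonreflecting
stationary subset; for example, let $\kappa$ be the successor of an
infinite regular cardinal. For an abelian group $G$ of cardinality
$\kappa$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] $|G[6]|<\kappa$.
\item[\textup{(ii)}] Every partial exact factorization with finite
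factors extends to an exact factorization $G=A+B$ such that
\[
 |A\cap(g+\Sigma(X))|=|B\cap(g+\Sigma(X))|=\kappa
\]
for all $g\in G$ and all $X\subseteq G$ of cardinality $\kappa$.
\item[\textup{(iii)}] $G$ has an exact factorization whose factors are
dense in every full group topology.
\item[\textup{(iv)}] For every full Hausdorff group topology, $G$ has an
exact factorization into two dense subsets.
\end{enumerate}
\end{theorem}

Recall that a \emph{$Q$-point} is a nonprincipal ultrafilter on $\omega$
such that, for every partition of $\omega$ into finite sets, some member
meets each piece in at most one point. They exist, for example, under
the continuum hypothesis.

\begin{theorem}\label{thm:negative}
Let $\kappa$ be any uncountable cardinal, and let $|G|=|G[6]|=\kappa$.
Then $G$ has a full Hausdorff group topology in which no two dense
subsets form a partial exact factorization. If there is a $Q$-point, the
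same holds for $\kappa=\aleph_0$.
\end{theorem}

Outside Section~\ref{sec:negative}, we write $\kappa=\mu^+$ with $\mu$
infinite. For finite $s\subseteq\kappa$, let $s(0)<s(1)<\cdots$ be its
elements. We write $s<t$ if $\max s<\min t$. A \emph{block sequence} is
a sequence $(s_\xi)_{\xi<\kappa}$ of nonempty finite subsets of $\kappa$,
all of one size, with $s_\xi<s_\eta$ for $\xi<\eta$. For an ordinal
$n<\mu$, put
\[
 N(n)=\{n\}\cup\{k\in\omega:k<n\}.
\]

\begin{definition}
The cardinal $\kappa$ satisfies condition \textup{(P)} if there is a
coloring $c_0:[\kappa]^2\to\mu$ with the following property. For any
block sequences $(s_\xi)$, $(t_\xi)$ and any ordinal $n$ with
$|t_0|\leq n<\mu$, there are terms $s_\xi<t_\eta$ such that
\[
 c_0(\alpha,\max t_\eta)=n,\quad c_0(\alpha,\beta)\in N(n)
 \quad(\forall\alpha\in s_\xi,\ \beta\in t_\eta).
\]
\end{definition}

The next example explains the role of the primes two and three.

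\begin{example}[Leading coefficients]
In a direct sum of copies of $\mathbb Z_5$ indexed by ordinals, the last
nonzero coordinate of a nonzero element belongs to $\{\pm1\}$ or to
$\{\pm2\}$. Doubling interchanges these classes, so one of them can be
reserved for $A-A$ and the other for $B-B$. The classes must be
symmetric, because difference sets are. In $\mathbb Z_2$ and
$\mathbb Z_3$, the nonzero elements form a single symmetric class.
\end{example}

\section{A coloring lemma}

\subsection{Two known theorems}

The first theorem is due to Moore~\cite[Theorem~4.3]{Moore}.

\begin{theorem}\label{thm:moore}
There is a function $\osc:[\omega_1]^2\to\omega$ with the following
property. Let $\mathcal S$ and $\mathcal T$ be uncountable families of
pairwise disjoint subsets of $\omega_1$, of finite sizes $k$ and $l$,
respectively. For every $M<\omega$, there are $s\in\mathcal S$ and
$t_0,\ldots,t_{M-1}\in\mathcal T$ such that $s<t_m$ and
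\[
 \osc(s(i),t_m(j))=\osc(s(i),t_0(j))+m
 \quad(i<k,\ j<l,\ m<M).
\]
\end{theorem}

The second is the principle $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\omega)$.
It is due to Shelah~\cite{Shelah} for successors of uncountable regular
cardinals. The following form is a case of the main theorem of
Rinot~\cite{Rinot}.

\begin{theorem}\label{thm:pr}
Let $\kappa\geq\aleph_2$ be regular with a nonreflecting stationary
subset. There is a coloring $[\kappa]^2\to\kappa$ such that, for every
family of $\kappa$ pairwise disjoint nonempty finite subsets of $\kappa$
and every $n<\kappa$, the family has members $s<t$ for which all pairs
in $s\times t$ have color $n$.
\end{theorem}

\subsection{Verification of condition (P)}

For $\aleph_1$, we combine $\osc$ with independent rotations of the
circle, an idea taken from~\cite{Moore}.

\begin{proposition}\label{prop:P}
If $\kappa=\mu^+$ has a nonreflecting stationary subset, then $\kappa$
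satisfies \textup{(P)}.
\end{proposition}

\begin{proof}
Suppose first that $\mu>\aleph_0$. Take the coloring of
Theorem~\ref{thm:pr} and replace all colors $\geq\mu$ by $0$. Passing to
subsequences, we may assume that $s_\xi<t_\xi<s_\eta$ for $\xi<\eta$.
Applying the theorem to the sets $s_\xi\cup t_\xi$ gives (P).

Now let $\kappa=\aleph_1$. Choose reals $\theta_\alpha$,
$\alpha<\omega_1$, which together with $1$ are linearly independent over
$\mathbb Q$. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. Put
$r_0=1/2$ and $r_{n+1}=r_n/(5n+5)$. Let $h(x)=n$ if
$r_{n+1}<\|x\|\leq r_n$, and let $h(x)=0$ if $\|x\|=0$. Define
\[
 c_0(\alpha,\beta)=h\bigl(\theta_\alpha\osc(\alpha,\beta)\bigr)
 \quad(\alpha<\beta).
\]

Let the block sequences have sizes $k$ and $l$, and let $n\geq l$. By
Kronecker's theorem, for each $\xi$ there is $M$ such that every point
of $(\mathbb R/\mathbb Z)^k$ is at distance less than $r_{n+1}$, in each
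coordinate, from one of the points
\[
 (m\theta_{s_\xi(i)})_{i<k},\quad m<M.
\]
Uncountably many $\xi$ have the same $M$. Apply Theorem~\ref{thm:moore}
to these $s_\xi$ and to the second block sequence. Denote the resulting
sets by $s$ and $t^0,\ldots,t^{M-1}$, and put
$\varphi_{ij}=\theta_{s(i)}\osc(s(i),t^0(j))$.

For each $i<k$, choose $\psi_i\in\mathbb R/\mathbb Z$ with
\[
 \|\psi_i+\varphi_{i,l-1}\|<r_n/2,\qquad
 \|\psi_i+\varphi_{ij}\|>2r_{n+1}\quad(j<l).
\]
This is possible: the first condition defines a set of measure $r_n$,
while the others exclude a set of measure at most $4lr_{n+1}<r_n$.
Choose $m<M$ with $\|m\theta_{s(i)}-\psi_i\|<r_{n+1}$ for all $i$. Then
\[
 c_0(s(i),t^m(j))=h(\varphi_{ij}+m\theta_{s(i)}).
\]
The argument of $h$ has norm greater than $r_{n+1}$ for every $j$, and
less than $r_n$ for $j=l-1$. Hence all these colors are at most $n$, and
those with $j=l-1$ equal $n$.
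\end{proof}

\begin{lemma}\label{lem:blocks}
Let $c_0$ witness \textup{(P)}. Suppose that $m$ block sequences are
given, all with sizes at most $n<\mu$. Above any prescribed ordinal less
than $\kappa$, there are sets $s^1<\cdots<s^m$, where $s^q$ is a term of
the $q$th sequence, such that
\[
 c_0(\alpha,\max s^q)=n,\quad c_0(\alpha,\beta)\in N(n)
 \quad(\alpha\in s^p,\ \beta\in s^q,\ p<q).
\]
\end{lemma}

\begin{proof}
The case $m=1$ is clear. Since $\kappa$ is regular, the assertion for
$m-1$ yields a block sequence of suitable unions
$s^1\cup\cdots\cup s^{m-1}$, all above the prescribed ordinal. Apply (P)
to this sequence and the $m$th one.
\end{proof}

\section{Supports, types, and frames}\label{sec:types}

In this section and in Subsection~\ref{sec:extension}, we assume that
$c_0$ witnesses (P), that $|G|=\kappa$, and that $|G[6]|\leq\mu$. We also
fix a partial exact factorization $A_0+B_0$ with finite factors.

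\subsection{Coordinates}

Put $K=\mathbb Q\oplus\bigoplus_{p\geq5}\mathbb Z(p^\infty)$. This group
is countable and has no elements of order two or three.

\begin{lemma}\label{lem:coordinates}
There are a group $D$ of cardinality $\mu$ and an embedding
\[
 G\leq D\oplus\bigoplus_{\alpha<\kappa}K
\]
such that $A_0\cup B_0\subseteq D$ and $|\{2z:z\in G\cap D\}|=\mu$.
\end{lemma}

\begin{proof}
The divisible hull of $G$ has cardinality $\kappa$ and is a direct sum
of copies of $\mathbb Q$ and of the groups $\mathbb Z(p^\infty)$. It has
the same elements of prime order as $G$; see~\cite{Fuchs}. Thus at most
$\mu$ summands have $p=2$ or $p=3$.

Since $|G[2]|\leq\mu$, we can choose $\mu$ elements of $G$ with distinct
doubles. Let $D$ be the sum of the summands with $p=2,3$ and of those
needed to contain the chosen elements and $A_0\cup B_0$. Each remaining
summand embeds in $K$.
\end{proof}

For $g\in G$, let $\pi(g)$ be its component in $D$, let $g(\alpha)\in K$
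be its other coordinates, and put
$\supp g=\{\alpha<\kappa:g(\alpha)\ne0\}$. We write $g[0]<g[1]<\cdots$
for the elements of $\supp g$. If the support is nonempty, the
\emph{leading coefficient} of $g$ is $g(\max\supp g)$.

\begin{lemma}\label{lem:classes}
There is a partition of $K\setminus\{0\}$ into symmetric sets $K_A,K_B$
such that both meet $\{x,2x,4x\}$ for every $x\ne0$.
\end{lemma}

\begin{proof}
Doubling permutes the pairs $\{x,-x\}$ with $x\ne0$. It fixes none of
them, since $2x=\pm x$ implies $x=0$ in $K$. Color each orbit alternately
with two colors, repeating a color once on each cycle of odd length.
Any three consecutive terms of an orbit then have both colors.
\end{proof}

\subsection{Types}

Fix injections $e_\beta:\beta\to\mu$ for $\beta<\kappa$. We also fix a
family $\mathcal F$ of $\mu$ functions $\kappa\to\omega$ such that every
finite $s\subseteq\kappa$ has some $f\in\mathcal F$ with $f(s(i))=i$ for
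all $i<|s|$. Following Engelking and Kar\l owicz~\cite{EK}, one obtains
$\mathcal F$ by embedding $\kappa$ in $\{0,1\}^\mu$ and using the
functions that depend on finitely many coordinates.

Assign to each $n<\mu$ a function $f_n\in\mathcal F$ and a finite set
$T_n\subseteq\omega$, so that every possible pair occurs $\mu$ times. We
refine $c_0$ using a new symbol $*$:
\[
 c(\alpha,\beta)=
 \begin{cases}
 n,&c_0(\alpha,\beta)=n\text{ and }f_n(\alpha),f_n(\beta)\in T_n,\\
 *,&\text{if there is no such }n.
 \end{cases}
\]
From now on, the \emph{color} of a pair means its value under $c$.

For each $g\in G$, choose $f\in\mathcal F$ with $f(g[i])=i$ for all $i$.
The \emph{type} of $g$ consists of the following data:
\begin{enumerate}
\item[(a)] the component $\pi(g)$, the length $l=|\supp g|$, and the
coefficients $x_i=g(g[i])$ for $i<l$;
\item[(b)] the function $f$;
\item[(c)] the values $e_{g[j]}(g[i])$ and $c(g[i],g[j])$ for $i<j<l$.
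\end{enumerate}
There are at most $\mu$ types.

\begin{definition}
A \emph{frame} is a type of length $l\geq1$ together with a partition of
$\{0,\ldots,l-1\}$ into successive intervals $I_0,I_1,\ldots,I_m$. Here
$m\geq1$, and only $I_0$ may be empty. Put $t_q=\max I_q$ for $q\geq1$.

An element $a\in G$ \emph{fits} the frame if it has the data (a),
satisfies $f(a[i])=i$ for all $i$, and has the data (c) for each pair
$i<j$ contained in one of the sets $I_0\cup I_q$.
\end{definition}

In particular, all elements of a type of positive length fit the frame
with $I_0=\varnothing$ and $m=1$.

\subsection{Balanced differences}

\begin{definition}
A set $S\subseteq\supp d$ is \emph{reflected in $d$} if there is an
injection $\sigma:S\to\supp d$ such that
\[
 d(\sigma\alpha)=-d(\alpha),\qquad
 c(\sigma\alpha,\sigma\beta)=c(\alpha,\beta)
\]
for all $\alpha\in S$ and all $\beta\in S\setminus\{\alpha\}$. An element
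$d\in G$ is \emph{balanced} if $\pi(d)=0$ and $\supp d$ is a union of at
most four sets reflected in $d$.
\end{definition}

Note that $0$ is balanced, and that $d$ is balanced if and only if $-d$
is.

\begin{lemma}\label{lem:difference}
Let distinct elements $a,a'$ fit the same frame, and put $d=a-a'$. Then
$d$ has leading coefficient $\pm x_{t_q}$ for some $q\geq1$. If $m=1$, or
if $m\geq3$ and at most two of the points $a[t_q]$ belong to $\supp d$,
then $d$ is balanced.
\end{lemma}

\begin{proof}
Put $J=\{i:a[i]\ne a'[i]\}$. Applying $f$ shows that $a[i]=a'[j]$ implies
$i=j$. Hence $\pi(d)=0$, the set $J$ is nonempty, and $\supp d$ consists
of the pairwise distinct points $a[i],a'[i]$ with $i\in J$. The
coefficients of $d$ at these points are $x_i$ and $-x_i$, respectively.

If $t_q\notin J$, then the injectivity of $e_{a[t_q]}$ gives
\begin{equation}\label{eq:block}
 J\cap(I_0\cup I_q)=\varnothing.
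\end{equation}
Thus $\max J$ is one of the $t_q$, which proves the first assertion.

For each $q\geq1$, the two sets $\{a[i]:i\in J\cap I_q\}$ and
$\{a'[i]:i\in J\cap I_q\}$ are reflected in $d$ by the correspondence
$a[i]\leftrightarrow a'[i]$. If $m=1$ and $I_0\neq\varnothing$, the same
holds with $I_0\cup I_1$ in place of $I_1$, so $d$ is balanced whenever
$m=1$. In the other case, \eqref{eq:block} shows that $J$ is contained in
the union of two of the intervals $I_1,\ldots,I_m$. We then obtain four
reflected sets covering $\supp d$.
\end{proof}

\subsection{Marked frames}

A frame $\Phi$ is \emph{marked} if $m=10$ and
$x_{t_1}=\cdots=x_{t_{10}}$. We call this common value its \emph{mark}.
An ordinal $n<\mu$ is \emph{suitable} for $\Phi$ if
\[
 n\geq l,\quad f_n=f,\quad T_n=\{t_1,\ldots,t_{10}\}.
\]
Every marked frame has $\mu$ suitable ordinals. For such an $n$, let
$C(\Phi,n)$ be the set of all $a\in G$ that fit $\Phi$ and satisfy
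\[
 c_0(a[t_p],a[t_q])=n,\quad c_0(a[i],a[j])\in N(n)
 \quad(i\in I_p,\ j\in I_q,\ 1\leq p<q\leq10).
\]
We call $a[t_1],\ldots,a[t_{10}]$ the \emph{marked points} of $a$. By the
definition of $c$, for $a\in C(\Phi,n)$,
\begin{equation}\label{eq:marked}
 \text{a pair in $\supp a$ has color $n$ if and only if both its
 points are marked.}
\end{equation}

\begin{lemma}\label{lem:meet}
Let $g\in G$, and let $X\subseteq G$ have cardinality $\kappa$. There is
a marked frame $\Phi$ with mark in $K_A$ such that
\[
 |C(\Phi,n)\cap(g+\Sigma(X))|=\kappa
\]
for every suitable $n$. The same holds with $K_B$ in place of $K_A$.
\end{lemma}

\begin{proof}
By the $\Delta$-system lemma and the pigeonhole principle, $X$ contains
$\kappa$ elements with the same component in $D$, whose supports form a
$\Delta$-system, and which agree on its root. Subtracting these elements
in disjoint pairs and passing to a subsequence, we obtain elements
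$y_\xi\in X-X$ with $\pi(y_\xi)=0$ whose supports form a block sequence
above $\supp g$.

Multiply each $y_\xi$ by $1$, $2$, or $4$ so that its leading coefficient
lies in $K_A$. This does not change its support. Passing to a
subsequence, we may assume that the leading coefficients coincide.Group the resulting elements into successive sets of ten, and put
\[
 a_\xi=g+y_\xi^1+\cdots+y_\xi^{10}.
\]
We may assume that all $a_\xi$ have the same type. Let $I_0$ consist of
the positions occupied by $\supp g$, and let $I_q$ consist of those
occupied by $\supp y_\xi^q$. This defines a marked frame $\Phi$ with mark
in $K_A$.

Let $n$ be suitable. Apply Lemma~\ref{lem:blocks} to the ten block
sequences $(\supp y_\xi^q)_{\xi<\kappa}$, and let
\[
 a=g+y_{\xi_1}^1+\cdots+y_{\xi_{10}}^{10}
\]
be the corresponding sum. At the positions in $I_0\cup I_q$, the element
$a$ agrees with $a_{\xi_q}$. Hence $a$ fits $\Phi$, and
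Lemma~\ref{lem:blocks} gives $a\in C(\Phi,n)$. Each $y_\xi^q$ is a sum of
at most four elements of $X-X$, so $a\in g+\Sigma(X)$. Finally,
$\max\supp a$ can be made arbitrarily large, which gives $\kappa$ such
elements. The proof for $K_B$ is the same.
\end{proof}

\section{Elements of order two and three}\label{sec:negative}

In this section, $\kappa$ is an infinite cardinal.

\begin{lemma}\label{lem:ultrafilter}
Suppose that $\kappa$ is uncountable, or that $\kappa=\aleph_0$ and a
$Q$-point exists. There is an ultrafilter $\mathcal U$ on $\kappa$, all of
whose members have cardinality $\kappa$, with the following property.
For every $F:[\kappa]^{<\omega}\to[\kappa]^{<\omega}$, there is
$Y\in\mathcal U$ such that
\[
 \alpha\notin F(s)\quad
 (\alpha\in Y,\ s\subseteq Y\cap\alpha\text{ finite}).
\]
\end{lemma}

\begin{proof}
For uncountable $\kappa$, put
\[
 Y_F=\{\alpha<\kappa:\alpha\notin F(s)
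          \text{ for all finite }s\subseteq\alpha\}.
\]
For each regular uncountable $\lambda\leq\kappa$, the ordinals
$\alpha<\lambda$ closed under $s\mapsto F(s)\cap\lambda$ form a closed
unbounded subset of $\lambda$ contained in $Y_F$. Thus $|Y_F|=\kappa$.
Moreover, $Y_F\cap Y_{F'}$ is the set associated with
$s\mapsto F(s)\cup F'(s)$. We can therefore take an ultrafilter containing
all the $Y_F$ and the complements of all sets of cardinality less than
$\kappa$.

For $\kappa=\aleph_0$, let $\mathcal U$ be a $Q$-point. Choose
$0=k_0<k_1<\cdots$ with $F(s)\subseteq k_{j+1}$ for all $s\subseteq k_j$.
Take $Y\in\mathcal U$ that misses the first interval $[k_0,k_1)$, meets
each $[k_j,k_{j+1})$ at most once, and meets only intervals of one
parity. If $\alpha\in Y\cap[k_j,k_{j+1})$, then
$Y\cap\alpha\subseteq k_{j-1}$. Hence $F(s)\subseteq k_j$ for all
$s\subseteq Y\cap\alpha$, as required.
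\end{proof}

The topology used below is of the kind studied by Sirota and by
Louveau~\cite{Louveau}.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Since $G[6]=G[2]\oplus G[3]$, for some $p\in\{2,3\}$ the vector space
$G[p]$ has a basis $(v_\alpha)_{\alpha<\kappa}$. In this proof, supports
refer to this basis. For $Y\subseteq\kappa$, let $H_Y$ be the span of
$\{v_\alpha:\alpha\in Y\}$. Take $\mathcal U$ from
Lemma~\ref{lem:ultrafilter}. The subgroups $H_Y$, $Y\in\mathcal U$, form a
base at zero for a full Hausdorff group topology on $G$.

Let $A+B$ be a partial exact factorization. For fixed $u,w\in G[p]$ and
signs $\varepsilon,\delta$, at most one $\alpha$ satisfies
\begin{equation}\label{eq:both}
 u+\varepsilon v_\alpha\in A,\qquad w+\delta v_\alpha\in B.
\end{equation}
Indeed, two solutions $\alpha\ne\beta$ would give
$v_\alpha-v_\beta\in(A-A)\cap(B-B)$. For finite $s$, let $F(s)$ be the set
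of solutions of~\eqref{eq:both} as $u,w$ range over $H_s$ and the signs
vary. This set is finite. Choose $Y\in\mathcal U$ for this $F$.

Let $Y_A$ be the set of largest support points of nonzero elements of
$A\cap H_Y$, and define $Y_B$ in the same way. Every nonzero scalar is
$\pm1$, because $p\leq3$. Thus a point $\alpha\in Y_A\cap Y_B$ would belong
to $F(s)$ for some finite $s\subseteq Y\cap\alpha$. It follows that $Y_A$
and $Y_B$ are disjoint.

One of their complements in $Y$ therefore lies in $\mathcal U$, say
$Z=Y\setminus Y_A$. The nonempty open set $H_Z\setminus\{0\}$ misses $A$.
Hence $A$ and $B$ are not both dense.
\end{proof}

\section{Construction of the factorization}

\subsection{Extending a partial factorization}\label{sec:extension}

We return to the setting of Section~\ref{sec:types}.

\begin{definition}
An \emph{admissible pair} consists of nonempty sets $A,B\subseteq G$,
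each partitioned into fewer than $\mu$ sets called \emph{layers}, such
that the following conditions hold.
\begin{enumerate}
\item[(A1)] $A+B$ is a partial exact factorization.
\item[(A2)] On each layer, $\pi$ is constant. The colors of pairs lying in
the support of some element of the layer belong to the union of a finite
set and one set $N(n)$.
\item[(A3)] The difference of distinct elements of one layer of $A$ has
nonempty support and leading coefficient in $K_A$. The same holds for
$B$ and $K_B$.
\item[(A4)] The difference of elements from two different layers of $A$,
or from two different layers of $B$, is not balanced.
\end{enumerate}
\end{definition}

By (A3) and (A4), every admissible pair has the following property:
\begin{equation}\label{eq:separation}
 \text{no balanced element with leading coefficient in $K_A$ belongs
 to $B-B$.}
\end{equation}
The definition is symmetric in $A$ and $B$. The next two lemmas therefore
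remain true when the roles of the factors are interchanged.

\begin{lemma}\label{lem:dense-step}
Let $(A,B)$ be admissible, and let $\Phi$ be a marked frame with mark
$x\in K_A$. There is a suitable $n$ such that adding $C(\Phi,n)$ to $A$ as
a new layer gives an admissible pair.
\end{lemma}

\begin{proof}
By (A2), fewer than $\mu$ colors occur on pairs lying in the support of an
element of $A\cup B$. Indeed, their number is finite if $\mu=\aleph_0$,
and otherwise each layer contributes countably many. Choose a suitable
$n$ that does not occur, and put $C=C(\Phi,n)$. Then
\begin{equation}\label{eq:fresh}
 \begin{gathered}
 \text{if all pairs from a set $S$ have color $n$, then}\\
 |S\cap\supp w|\leq1\quad\text{for every }w\in A\cup B.
 \end{gathered}
\end{equation}
We may assume that $C\ne\varnothing$. Condition (A2) holds by the
definition of $C$, and (A3) follows from Lemma~\ref{lem:difference}.

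To check (A4), let $a\in C$ and $a'\in A$, and suppose that $d=a-a'$ is
balanced. By~\eqref{eq:marked} and~\eqref{eq:fresh}, at least nine marked
points of $a$ lie outside $\supp a'$. At each of them, $d$ has
coefficient $x$. Three of these points lie in one of the four reflected
sets. Their images form a triple in $\supp d$ on which $d$ equals $-x$ and
all pairs have color $n$.

By~\eqref{eq:fresh}, two points of this triple lie in
$\supp a\setminus\supp a'$. By~\eqref{eq:marked}, both are marked, so $d$
equals $x$ at these points. This gives $x=-x$, which is impossible for a
nonzero element of $K$.

To check (A1), suppose that
\[
 a-a'=b-b'\ne0,\quad a,a'\in A\cup C,\quad b,b'\in B.
\]
By symmetry and (A1) for the old pair, we may assume that $a\in C$. If
$a'\in A$, then the ten marked points of $a=a'+b-b'$ are covered by the
supports of three elements of $A\cup B$. This
contradicts~\eqref{eq:fresh}.

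If $a'\in C$, then $\supp(a-a')\subseteq\supp b\cup\supp b'$ contains at
most two marked points of $a$. By Lemma~\ref{lem:difference}, the element
$a-a'$ is balanced and has leading coefficient $\pm x\in K_A$. This
contradicts~\eqref{eq:separation}.
\end{proof}

To cover an element $g$, we add $g+z$ to one factor and $-z$ to the other.
This device, and the resulting quadratic restriction on $z$, appear in
the countable constructions of~\cite{PS,DiSiena,Kabenyuk}. Here one
choice of $z$ covers a whole type.

\begin{lemma}\label{lem:cover-step}
Let $(A,B)$ be admissible, and let $\tau$ be a type. By adding at most one
layer to each factor, we can obtain an admissible pair whose sum
contains every element of type $\tau$.
\end{lemma}

\begin{proof}
By symmetry, assume that $\tau$ has length zero or has its last
coefficient in $K_A$. Let $Y$ be the set of elements of type $\tau$
outside $A+B$. We may assume that $Y\ne\varnothing$. Let $u$ be the common
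value of $\pi$ on $Y$, and put $P=\pi(A\cup B)$. By (A2), $|P|<\mu$.
Lemma~\ref{lem:coordinates} gives $z\in G\cap D$ such that
\begin{equation}\label{eq:z}
 u+z\notin P+P-P,\quad -z\notin P+P-P,\quad u+2z\notin P-P.
\end{equation}
Indeed, all three conditions are ensured by excluding fewer than $\mu$
values of $2z$.

Add the layer $C=Y+z$ to $A$ and the layer $\{-z\}$ to $B$. Their sum is
$Y$, and (A2) is clear. If $\tau$ has length zero, then $C$ is a
singleton. Otherwise, Lemma~\ref{lem:difference} shows that the
difference of any two distinct elements of $C$ is balanced and has
leading coefficient in $K_A$. Thus (A3) holds. Since $P\subseteq P+P-P$,
the values of $\pi$ on the new layers do not belong to $P$. This gives
(A4).

Suppose that $a+b=a'+b'$, where $a\ne a'$ belong to $A\cup C$ and $b\ne b'$
belong to $B\cup\{-z\}$. First let $b,b'\in B$. The elements $a,a'$ cannot
both belong to $A$, by (A1), or both belong to $C$,
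by~\eqref{eq:separation}. If exactly one belongs to $C$, applying $\pi$
gives $u+z\in P+P-P$, contrary to~\eqref{eq:z}.

We may therefore assume that $b=-z$ and $b'\in B$. There are three cases.
\begin{itemize}
\item If $a,a'$ both belong to $A$ or both belong to $C$, applying $\pi$
gives $-z\in P+P-P$.
\item If $a\in A$ and $a'\in C$, applying $\pi$ gives $u+2z\in P-P$.
\item If $a\in C$ and $a'\in A$, then $a+b\in Y$ and $a'+b'\in A+B$.
\end{itemize}
The first two cases contradict~\eqref{eq:z}, and the third contradicts
the definition of $Y$. Hence (A1) holds.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and let $A_0+B_0$ be a partial exact factorization with finite
factors. By Proposition~\ref{prop:P}, the setting of
Section~\ref{sec:types} applies. Partition $A_0$ and $B_0$ into
singletons. Since both sets lie in $D$, distinct elements have distinct
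values of $\pi$, so the pair is admissible.

List all types and all marked frames in a sequence of length at most
$\mu$. We construct an increasing sequence of pairs along this list. At a
type, apply Lemma~\ref{lem:cover-step}. At a marked frame, apply
Lemma~\ref{lem:dense-step} to the factor determined by its mark. At limit
stages, take unions.

Each step adds at most two layers and leaves the old layers unchanged.
Thus there are fewer than $\mu$ layers at every stage before $\mu$.
Conditions (A1)--(A4) pass to unions, since a violation involves finitely
many layers. The construction can therefore be completed.

Let $A,B$ be the final unions. By (A1), they form a partial exact
factorization. Every type has been treated, so $A+B=G$. For every marked
frame $\Phi$, the appropriate factor contains $C(\Phi,n)$ for some
suitable $n$. Lemma~\ref{lem:meet} now gives (ii).

Assume (ii), and take the factorization extending $\{0\}+\{0\}$. Consider
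any full group topology, an open set $U$, and a point $g\in U$. By
continuity, there is a neighborhood $X$ of zero with
$g+\Sigma(X)\subseteq U$. Since $|X|=\kappa$, both factors meet $U$. This
proves (iii).

Clearly (iii) implies (iv). Finally, (iv) implies (i) by
Theorem~\ref{thm:negative}.
\end{proof}

\subsection{Topological consequences}

\begin{corollary}\label{cor:criterion}
Let $\kappa$ be as in Theorem~\ref{thm:main}, and let $G$ be an abelian
topological group with $|G|=\kappa>|G[6]|$. Then $G$ has an exact
factorization into two dense subsets if and only if all its nonempty open
sets have cardinality $\kappa$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. Conversely, in a dense
exact factorization one factor, say $B$, has cardinality $\kappa$. Every
nonempty open set meets each of the $\kappa$ disjoint sets $A+b$,
$b\in B$.
\end{proof}

\begin{corollary}
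Every torsion-free abelian group of cardinality $\aleph_1$ has an exact
factorization whose factors are dense in every group topology without
nonempty countable open sets. In particular, it can be partitioned into
$\aleph_1$ translates of one set that is dense in all these topologies.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(ii) with $\kappa=\aleph_1$, and argue as in
the proof of (iii). Both factors have cardinality $\aleph_1$.
\end{proof}

\noindent
Likewise, if $2^{\aleph_0}$ is the successor of a regular cardinal, then
$\mathbb R$ has an exact factorization whose factors are dense in all its
full group topologies. On the other hand, Theorem~\ref{thm:negative} shows
that there is no uncountable cardinal at which the bound on the weight
in~\cite{PS} can be omitted for all groups.

\end{document}
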